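\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vf}[1]{\boldsymbol{#1}}

\begin{document}

\begin{center}
{\Large \bf Meson spectrum of the four-quark model at finite correlation
length and its Keldysh limit}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{0.5cm}

\begin{center}
\begin{tabular}{p{13cm}}
{\small The Bethe--Salpeter equation of the instantaneous four-quark model is
studied for formfactors which need not be $\delta$-shaped or separable. For
every non-negative integrable formfactor we prove that the meson spectrum is
real, that nothing lies below the pion, and that a bound pion has a finite
non-zero decay constant, although the quark condensate diverges. The Keldysh
value of the pion mass is a sharp lower bound. At large correlation length we
obtain $m_\pi$, $f_\pi$ and $m_\sigma$ uniformly in the small current quark
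mass. The chiral and Keldysh limits do not commute. When the chiral limit is
taken first, $m_\pi^2$ exceeds the known result by the factor $15\pi/32$ and
$f_\pi$ does not vanish. The scalar mass is governed by the second Painlev\'e
equation.}
\end{tabular}
\end{center}
\vspace{0.5cm}

A quark-level description of the matter produced in heavy ion collisions needs
a Hamiltonian which generates the quark mass and has a well understood meson
spectrum. The usual choice is the Nambu--Jona-Lasinio (NJL) model \cite{nj}.
Averaging over a stochastic gluon field gives a wider family, in which two
colour currents interact through a formfactor with correlation length $\ell$
\cite{MZ}. The NJL model corresponds to $\ell=0$ and the Keldysh model to
$\ell=\infty$. At non-zero current quark mass $m$ the condensate of these
models diverges, so one has to ask whether their mesons are well defined.

In Ref.~\cite{MVZ} Molodtsov, Volkov and Zinovjev answered this question at
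$\ell=\infty$, where the equations become algebraic. They found a finite meson
energy for each quark momentum, the pion mass $m_\pi^2=4m(m+\widetilde G)$,
where $\widetilde G$ is the coupling constant, and a vanishing decay constant.
They also concluded that models with similar quasi-particles have similar
mesons. The Keldysh model was later applied to mesons in matter \cite{liq}, to
other condensates \cite{cond} and to exact eigenstates of the Hamiltonian
\cite{inf}. For general instantaneous kernels the Goldstone theorem and the
Gell-Mann--Oakes--Renner (GMOR) relation are well known \cite{LY,KNR}. We are
not aware, however, of any work which derives the Keldysh mesons as a limit of
mesons at finite $\ell$.

In this note we keep the approximations of Ref.~\cite{MVZ} and treat the full
integral equations. We first establish the finiteness of the meson observables
for an arbitrary non-negative integrable formfactor, together with the sharp
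inequality $m_\pi^2>4mE_{\min}$, where $E_{\min}$ is the lowest quark energy.
Then we show that for monotone formfactors with a finite second moment
\begin{equation}
\label{mainpi}
m_\pi^2=4m(m+\widetilde G)\,[\Phi(z)+o(1)],\qquad
f_\pi^2=\frac{N_c\widetilde G^2}{15\pi^2}\,[\Psi(z)+o(1)],\qquad
z=m\widetilde G\ell^2,
\end{equation}
as $\ell\to\infty$, uniformly in $0<m\le\widetilde G$. The function $\Phi$
decreases from $15\pi/32$ to $1$, and $\Psi$ goes from $1$ to $0$. For the
lowest scalar level we find
\begin{equation}
\label{mainsig}
m_\sigma^2=4\,\widetilde G^{4/3}\ell^{-2/3}\,\nu(m\ell/2)\,[1+o(1)]
\end{equation}
when $\ell\to\infty$ and $m\to0$ in any manner. The functions $\Phi$, $\Psi$
and $\nu$ do not depend on the formfactor shape. The values following from
Ref.~\cite{MVZ} are the end points $z=\infty$ and $m\ell=\infty$ of these
formulae.

Our treatment of the limit is guided by an analogy with a trapped Bose gas.
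There the bulk has hydrodynamic modes \cite{Str} and the surface is described
by the Painlev\'e equation \cite{DPS}; proofs for the Gross--Pitaevskii
equation are given in Refs.~\cite{GP,KS}. Those results concern a differential
equation and do not apply to ours, so the estimates we need are derived below.

\section{Model Lagrangian}
In the notation of Ref.~\cite{MVZ} the Euclidean Lagrangian density is
$$
{\cal L}=\bar q\,(i\gamma_\mu\partial_\mu+im)\,q-G\,\bar q\,t^a\gamma_\mu q
\int d\vf y\,F(\vf x-\vf y)\,\bar q'\,t^a\gamma_\mu q',
$$
where the primed fields are taken at the point $\vf y$. As in that paper, we
work at leading order in $N_c$, keep only the scalar self-energy and treat the
Fierz channels separately. The vector and axial-vector channels have their own
constant $G_V$, and we take $0\le G_V\le G$. We set $\widetilde G=2N_cG=1$ and
$\varepsilon=1/\ell$, and write
$$
F(\vf p)=(2\pi)^3\rho_\varepsilon(\vf p),\qquad
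\rho_\varepsilon(\vf p)=\varepsilon^{-3}\rho(\vf p/\varepsilon),\qquad
Kv=\rho_\varepsilon*v .
$$
In Sections 1 and 2 the profile $\rho$ is any even non-negative function with
$\int\rho=1$. Thus $K$ preserves positivity and has norm one. Unless indicated
otherwise, integrals are over $d\vf p$. We write $p=|\vf p|$ and
$\langle\cdot,\cdot\rangle$ for the $L^2$ product, and take trial functions
real.

For $m>0$ the gap equation for the full quark mass $\mu=m+M$ reads
\begin{equation}
\label{gap}
\mu=m+K\psi,\qquad \psi=\mu/E,\qquad E=(p^2+\mu^2)^{1/2}.
\end{equation}
Write it as $\mu=T\mu=m+Kg(\mu)$ with $g(\mu)=\mu/(p^2+\mu^2)^{1/2}$. The
function $g$ is increasing and concave for $\mu\ge0$. The iterates $T^jm$
therefore increase to a continuous solution with $m<\mu\le m+1$.

Uniqueness follows from the standard argument for concave operators \cite{Kr}.
Let $0\le\mu_-\le T\mu_-$ and let $\mu_+\ge T\mu_+$ be non-negative. Let $t$ be
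the largest number in $(0,1]$ with $t\mu_-\le\mu_+$. Then
$$
\mu_+\ge T(t\mu_-)\ge(1-t)m+t\mu_-\ge\Big[t+\frac{(1-t)m}{1+m}\Big]\mu_- ,
$$
which forces $t=1$. Hence $\mu_-\le\mu_+$. By this comparison principle the
positive solution is unique and increases with $m$. Since
$\psi\ge m/(p^2+m^2)^{1/2}$, the condensate, which is proportional to
$\int\psi$, diverges quadratically for every formfactor.

The operator $L=E-K$ satisfies $L\psi=m$. Substituting $E=(m+K\psi)/\psi$ we
obtain, for $\varphi=\psi u$ with $\int E\varphi^2<\infty$, the ground state
representation (compare Ref.~\cite{FS})
\begin{equation}
\label{gs}
\langle\varphi,L\varphi\rangle=\frac12\int\! d\vf p\,d\vf q\,
\rho_\varepsilon(\vf p-\vf q)\,\psi(\vf p)\psi(\vf q)\,[u(\vf p)-u(\vf q)]^2
+m\int\psi u^2 .
\end{equation}
In particular, $L\ge m/\psi$.

\section{Vertex functions}
Let the pair have energy $\omega$ and total momentum $\vf P$. The subscripts
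$\pm$ refer to the momenta $\vf p\pm\vf P/2$. We put $\bar E=(E_++E_-)/2$ and
introduce the unit four-vector $n=(\vf p,\mu)/E$. The pseudoscalar quark loop
at Euclidean energy $r_4$ is
$$
2\int\frac{dk_4}{2\pi}\,
\frac{k_4(k_4-r_4)+E_+E_-\,n_+\!\cdot n_-}
{[k_4^2+E_+^2][(k_4-r_4)^2+E_-^2]}
=\frac{2\bar E\,(1+n_+\!\cdot n_-)}{4\bar E^2+r_4^2}.
$$
After the continuation $r_4^2\to-\omega^2$ the Bethe--Salpeter equation for the
vertex becomes
\begin{equation}
\label{bs}
\Gamma=\kappa\,K\,\Pi\,\Gamma,\qquad \Pi=\frac{4\bar E\,B}{4\bar E^2-\omega^2},
\end{equation}
with $\kappa=1$ and $B^\pi=1-|n_+-n_-|^2/4$. We consider the other channels at
$\vf P=0$. Their loops, calculated in Ref.~\cite{MVZ}, have the same form with
$$
B^\sigma=\frac{p^2}{E^2},\qquad
B^V_{ik}=\delta_{ik}-\frac{p_ip_k}{E^2},\qquad
B^A_{ik}=\frac{p^2\delta_{ik}-p_ip_k}{E^2}.
$$
Here $\kappa=1$ for $\sigma$, and $\kappa=G_V/G$ for the spatial vector and
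axial-vector vertices. In every case $0\le B\le1$.

Put $b=B^{1/2}$ and $\varphi=4\bar E\,b\,\Gamma/(4\bar E^2-\omega^2)$, so that
$\Gamma=\kappa Kb\varphi$. Then Eq.~(\ref{bs}) turns into
$H\varphi=\omega^2\varphi$. The operator $H$ is self-adjoint, with the
quadratic form and norm
\begin{equation}
\label{form}
W[\varphi]=4\int\bar E\,|\varphi|^2-4\kappa\langle b\varphi,Kb\varphi\rangle,
\qquad \|\varphi\|_E^2=\int|\varphi|^2/\bar E .
\end{equation}
Both $\bar E^{-1/2}(\vf p)$ and $F(\vf x)$ are bounded and vanish at infinity,
so $\bar E^{-1/2}K$ is compact. By Weyl's theorem \cite{RS} the spectrum below
the threshold $4\inf\bar E^2$ is discrete. We denote the min--max values of
$W/\|\cdot\|_E^2$ by $\omega_0^2\le\omega_1^2\le\dots$, and call $m_\pi$ and
$m_\sigma$ the values of $\omega_0$ at rest in the two spinless channels. Note
that $m_\pi\le2E_{\min}$, where $E_{\min}=\inf E$.

From $L\ge m/\psi$ and $\psi\le1$ we have
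\begin{equation}
\label{low}
m_\pi^2>4mE_{\min}.
\end{equation}
The inequality is strict because either there is an eigenfunction, and $\psi<1$
almost everywhere, or $m_\pi=2E_{\min}$, and $E_{\min}>m$.

In any channel put $\chi=|b\varphi|\le|\varphi|$. The operator $\bar E-K$ is
the average of two translates $L_\pm$ of $L$, and $1/E_++1/E_-\ge2/\bar E$.
Therefore
$$
W[\varphi]\ge2\sum_\pm\langle\chi,L_\pm\chi\rangle
+4\int\bar E\,(|\varphi|^2-\chi^2)\ge m_\pi^2\,\|\varphi\|_E^2 .
$$
Thus all the meson energies are real and none lies below $m_\pi$.

We shall use the fact that a non-zero solution $v\ge0$ of $v=aKv$ with $a>0$ is
positive almost everywhere. Indeed, $v$ is positive where $K^2v$ is, and
$\rho*\rho>0$ near the origin, so positivity spreads over the whole space. In
the $\pi$ and $\sigma$ channels at rest $W[|\varphi|]\le W[\varphi]$. The
positive and negative parts of a lowest eigenfunction are then eigenfunctions
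too, and one of them must vanish. Hence the lowest bound state is positive and
non-degenerate.

Let $\psi_c$ and $E_c$ be the decreasing limits of $\psi$ and $E$ as $m\to0$ at
fixed formfactor, so that $E_c\psi_c=K\psi_c$. Suppose that chiral symmetry is
broken spontaneously, i.e. $\psi_c\ne0$. Then $\psi_c>0$ and $\inf E_c>0$.
Iterating $\psi_c\le{\bf 1}_{p<2}+K\psi_c/2$ shows that $\psi_c$ is integrable.
Using both gap equations we get
$$
\langle\psi_c,L\psi_c\rangle=\int(E-E_c)\psi_c^2\le\int(E-E_c)\psi_c\psi
=m\int\psi_c ,
$$
and consequently
\begin{equation}
\label{up}
m_\pi^2\le4m\int\psi_c\Big/\int\frac{\psi_c^2}{E}.
\end{equation}
This is the GMOR formula in the form of an inequality valid for every $m$. It
shows that the pion is bound at small $m$.

To find the decay constant we take two flavours and add the axial source
$\pm j(t)\gamma_5/2$ to the one-particle Hamiltonian. The matrices
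$$
\Sigma_1=i\beta\gamma_5,\qquad \Sigma_3=(\vf\alpha\vf p+\beta\mu)/E,\qquad
\Sigma_2=-i\Sigma_3\Sigma_1
$$
multiply as the Pauli matrices, and $\gamma_5-\psi\Sigma_2$ commutes with
$\Sigma_3$. The perturbed density matrix of the Dirac sea is
$(1-\Sigma_3\mp a_1\Sigma_1\mp a_2\Sigma_2)/2$. The mean field acquires the
term $\pm(Ka_1)\Sigma_1$, the chiral partner of $(K\psi)\beta$. The linearized
equations of motion are
$$
\dot a_1=j\psi-2Ea_2,\qquad \dot a_2=2La_1 .
$$
Since $H=4EL$, the induced axial density at frequency $\omega$ is
$$
-\frac{2N_c}{(2\pi)^3}\int\psi a_2
=-j\,\frac{N_c}{(2\pi)^3}\int\frac{\psi}{E}\,\frac{H}{H-\omega^2}\,\psi .
$$
A momentum cutoff in the axial vertex is understood here and is removed in the
residue. By definition the pion term is $-jf_\pi^2m_\pi^2/(m_\pi^2-\omega^2)$,
whence
\begin{equation}
\label{fpi}
f_\pi^2=\frac{N_c}{(2\pi)^3}\Big(\int\frac{\varphi\,\psi}{E}\Big)^2,\qquad
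\|\varphi\|_E=1 .
\end{equation}
The functions $\varphi$ and $\psi/E=\mu/E^2$ are positive and square
integrable. So $0<f_\pi<\infty$ whenever the pion is bound.

\section{Meson bands at large correlation length}
From now on $\rho$ is radial and non-increasing, and the length $\ell$ is fixed
by $\int d\vf k\,k_ik_l\,\rho=2\delta_{il}$. An example is
$F(\vf x)=\exp(-x^2/\ell^2)$. The Fourier transform of $\rho$ obeys
\begin{equation}
\label{symb}
C^{-1}\min(\xi^2,1)\le1-\hat\rho(\vf\xi)\le\xi^2 .
\end{equation}
Here and below $C$ denotes constants independent of $\varepsilon$. Convolution
preserves the class of radial non-increasing functions, so the iteration of
Section 1 shows that $\psi$ belongs to this class.

The Keldysh solution $\psi_K(p;m)$ is defined by
\begin{equation}
\label{kel}
p=E_K\,(1-\psi_K^2)^{1/2},\qquad E_K=1+m/\psi_K .
\end{equation}
At $m=0$ it becomes $\psi_0=(1-p^2)_+^{1/2}$, with $E_K=\max(1,p)$.

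Let $\varepsilon\to0$ and $m\to m_*\ge0$. By Helly's theorem a subsequence of
$\psi$ converges pointwise to some $\psi_*$. By monotonicity $K\psi\to\psi_*$
at the continuity points of $\psi_*$, so $E_*\psi_*=m_*+\psi_*$. For $m_*>0$
this gives $\psi_*=\psi_K$. For $m_*=0$ there is also the root $\psi_*=0$. It
is excluded at $p<1$, because $L\ge0$ and $K\to1$ strongly imply $E_*\ge1$. The
limit is continuous and the functions are monotone, hence
\begin{equation}
\label{conv}
\psi-\psi_K(\,\cdot\,;m_*)\to0,\qquad E-E_K(\,\cdot\,;m_*)\to0
\qquad\mbox{uniformly in }\vf p .
\end{equation}

At $\vf P=0$ the Minkowski dispersion laws of Ref.~\cite{MVZ} are
$\omega^2=4E_K(E_K-\kappa B_i)$, where $B_i(p)$ are the eigenvalues of $B$. For
each fixed $j$ we have
\begin{equation}
\label{edge}
\omega_j^2\to\min_{p,\,i}\,4E_K(E_K-\kappa B_i).
\end{equation}
The lower bound follows from $K\le1$ and Eq.~(\ref{conv}). For the upper bound
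one takes $j+1$ fixed trial functions supported near the minimum. In the vector
channel the limit is $4(1+m_*)(1+m_*-\kappa)$, and at $m_*=0$ the axial-vector
channel has the same limit. In the pion channel it is $4m_*(1+m_*)$, while
$E_{\min}\to1+m_*$. The constant in Eq.~(\ref{low}) is therefore optimal. At
given $m$ and $E_{\min}$ the Keldysh pion is lighter than the pion of any
formfactor considered in Section 2, which explains its low mass.

We can also count the levels. Fix $m>0$ and $0<\omega<2(1+m)$. By
Eq.~(\ref{form}) the number ${\cal N}(\omega)$ of levels below $\omega$ equals
the number of eigenvalues above $1$ of $A=aKa$, where $a=(\kappa\Pi)^{1/2}$. We
apply the trace method of Ref.~\cite{KMS}. Approximate $a$ uniformly, and
$\rho$ in $L^1$, by fixed continuous functions of compact support. For all
small $\varepsilon$ this changes $A$ arbitrarily little in norm. For the
approximants, rescaling the momentum transfers by $\varepsilon$ gives
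$$
(2\pi\varepsilon)^3\,{\rm Tr}A^r\to(2\pi)^3\rho^{*r}(0)\int{\rm tr}\,a^{2r}
=\int d\vf p\,d\vf\xi\;{\rm tr}\,[a^2(\vf p)\hat\rho(\vf\xi)]^r,\qquad r\ge2 .
$$
These moments determine the eigenvalue distribution away from zero. The set
where $\kappa\Pi_i(p)\hat\rho(\vf\xi)=1$ has measure zero, since the limiting
$\Pi_i$ is analytic in $p>0$ and vanishes at infinity. The approximation can
thus be removed, and
\begin{equation}
\label{weyl}
{\cal N}(\omega)=\sum_i\int\frac{d\vf p\,d\vf x}{(2\pi)^3}\,
\theta\Big(\omega^2-4E_K\big[E_K-\kappa B_iF(\vf x)\big]\Big)+o(\ell^3).
\end{equation}
The integral is proportional to $\ell^3$. Below the threshold each branch of
Ref.~\cite{MVZ} is thus a band formed by the order of $\ell^3$ distinct mesons.

At $m_*=0$ the right-hand side of Eq.~(\ref{edge}) vanishes in the $\pi$ and
$\sigma$ channels. For light quarks these channels need a finer analysis.

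\section{Pseudoscalar channel}
We need a compactness property of the type found in Ref.~\cite{BBM}. Let
$\Omega$ be an open set in one or three dimensions. In one dimension $\rho$
stands for the marginal of our profile. Let $h\to0$, and let weights $w_h\ge0$
converge locally uniformly to a continuous $w>0$. Suppose that $u_h$ is bounded
in $L^2_{\rm loc}(\Omega)$ and that
$$
I_h=\frac1{2h^2}\int_{\Omega\times\Omega}d\vf p\,d\vf q\,\rho_h(\vf p-\vf q)\,
w_h(\vf p)w_h(\vf q)\,[u_h(\vf p)-u_h(\vf q)]^2
$$
is bounded. Then, along a subsequence,
\begin{equation}
\label{bbm}
u_h\to u\ \mbox{ in }L^2_{\rm loc}(\Omega),\qquad
\int_\Omega w^2|\nabla u|^2\le\liminf I_h .
\end{equation}
To see this, let $v$ be $u_h$ times a smooth cutoff supported in $\Omega$. Then
$h^{-2}\int d\vf\xi\,[1-\hat\rho(h\vf\xi)]|\hat v|^2$ is bounded. By
Eq.~(\ref{symb}), $\int_{\xi>R}d\vf\xi\,|\hat v|^2\le C/R^2$ for $R<1/h$, which
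gives compactness. The quotients $[u_h(\vf p+h\vf k)-u_h(\vf p)]/h$ converge
weakly to $\vf k\nabla u$ on compact sets, with the measure
$\rho\,d\vf k\,d\vf p$. Lower semicontinuity of the norm gives the inequality.

Now let $\varepsilon\to0$, $m/\varepsilon^2\to z<\infty$ and
$\vf P/\varepsilon\to\vf Q$. We are going to show that for every $j$
\begin{equation}
\label{tower}
\omega_j^2/\varepsilon^2\to4\lambda_j(z,\vf Q),
\end{equation}
where $\lambda_j$ are the min--max values of $\Lambda[u]/\int\psi_0^2u^2$ and
\begin{equation}
\label{lim}
\Lambda[u]=\int_{p<1}\Big\{\psi_0^2|\nabla u|^2+z\,\psi_0u^2
+\frac14\big[Q^2\psi_0^2+(\vf Q\vf p)^2\big]u^2\Big\}.
\end{equation}
The domain consists of all $u$ with $\int\psi_0^2(|\nabla u|^2+u^2)<\infty$.

Smooth functions supported inside the unit ball are dense in this domain. One
first truncates $u$ to a bounded function. One then multiplies it by a cutoff
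linear in $\ln(1-p)$ for $t^2<1-p<t$, whose gradient contributes
$O(1/|\ln t|)$, and mollifies. Next, ${\rm div}(\vf p\,\psi_0^2)=5\psi_0^2-2$
gives
$$
2\int u^2=5\int\psi_0^2u^2+2\int\psi_0^2\,u\,\vf p\nabla u .
$$
So $\int u^2$ is controlled by the domain norm, and a thin boundary shell
contributes little to $\int\psi_0^2u^2$. By Rellich's theorem the spectrum of
$\Lambda$ is discrete. Its lowest eigenfunction is unique and positive.

The main step is to exclude states localized at the edge $p=1$. Consider
functions $\varphi=\psi u$ with $\int\varphi^2\le C$ and
$\langle\varphi,L\varphi\rangle\le C\varepsilon^2$. Choose $r_0$ such that
$\rho$ is bounded below by a positive constant for $k\le r_0$. Choose integers
$J$ such that $R=J\varepsilon r_0$ tends to a small fixed positive number. Put
$\vf p_i=\vf p-i\varepsilon\vf k$ for $i=0,\dots,J$, and $\vf q=\vf p_J$. If
$q\le p$, then all $|\vf p_i|\le p$ and so $\psi(\vf p_i)\ge\psi(\vf p)$.
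Therefore
$$
\psi^2(\vf p)[u(\vf p)-u(\vf q)]^2\le
J\sum_{i=0}^{J-1}\psi(\vf p_i)\psi(\vf p_{i+1})[u(\vf p_i)-u(\vf p_{i+1})]^2 .
$$
By Eq.~(\ref{gs}) the integral of the right-hand side over $\vf p$ and
$k\le r_0$ is at most $CJ^2\varepsilon^2\le CR^2$. For $q\le p$ we also have
$$
\varphi^2(\vf p)\le2\psi^2(\vf p)[u(\vf p)-u(\vf q)]^2+2\varphi^2(\vf q).
$$
Average this over $\vf q$ in the ball of radius $R/2$ centred at
$(1-R/2p)\,\vf p$, where $q\le p$ and $|\vf p-\vf q|\le R$. Integration over a
shell gives
\begin{equation}
\label{shell}
\int_{|p-1|<\eta}\varphi^2\le CR^2+C\eta R^{-3}.
\end{equation}
With $\eta=R^5$ this is arbitrarily small.

Outside the ball we use $\int(E-1)\varphi^2\le\langle\varphi,L\varphi\rangle$,
which together with Eq.~(\ref{conv}) gives $\int(p-1)_+\varphi^2\to0$. Inside
it we apply Eq.~(\ref{bbm}) with $w_h=\psi$. A subsequence of $\varphi$ thus
converges in $L^2(\mathbb R^3)$ to a function $\psi_0u$. By Eq.~(\ref{gs}) and
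Fatou's lemma,
\begin{equation}
\label{linf}
\liminf\varepsilon^{-2}\langle\varphi,L\varphi\rangle\ge
\int(\psi_0^2|\nabla u|^2+z\psi_0u^2).
\end{equation}

For a moving pion we need a better estimate of $e=|\psi-\psi_0|$ in the
interior. Fix $r'<r<1$. For $p\le r$ we have $g(\psi_0)=\psi_0$,
$g'(\psi_0)=p^2$ and $|(K-1)\psi_0|\le C\varepsilon^2$. Hence, with some
$\vartheta<1$,
$$
e\le\vartheta\,|\mu-\psi_0|\le\vartheta\,(Ke+C\varepsilon^2),\qquad p\le r .
$$
Take a smooth $\zeta\ge0$ equal to $0$ for $p\le r'$ and to $1$ for $p\ge r$.
Then $e-\zeta\le0$ for $p\ge r$, and
$e-\zeta\le\vartheta[K(e-\zeta)+C\varepsilon^2]$ for $p\le r$. Taking the
supremum we get $e\le\zeta+C\varepsilon^2$. So $\psi$ and $\mu$ both equal
$\psi_0+O(\varepsilon^2)$ for $p\le r'$, and
\begin{equation}
\label{nn}
|n_+-n_-|^2/\varepsilon^2\to Q^2+(\vf Q\vf p)^2/\psi_0^2
\end{equation}
locally uniformly in the ball.

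With $\chi=b\varphi$ the pion form is exactly
\begin{equation}
\label{split}
\frac14W[\varphi]=\frac12\sum_\pm\langle\chi,L_\pm\chi\rangle
+\frac14\int\bar E\,|n_+-n_-|^2\varphi^2 .
\end{equation}
Take $\chi=\psi_0u$ with $u$ smooth and supported inside the ball. Then
$\chi/\psi_\pm$ differs by $O(\varepsilon^2)$ from a smooth function which
tends to $u$ together with its gradient. Equations (\ref{gs}), (\ref{nn}) and
dominated convergence give $W/4\varepsilon^2\to\Lambda[u]$. By density,
$\limsup\omega_j^2/4\varepsilon^2\le\lambda_j$.

In particular, these levels are bound. Take the first $j+1$ orthonormal
eigenfunctions. They are bounded in $L^2$, because
$\int\bar E\varphi^2\le W/4+\int\varphi^2$ and
$(\int\varphi^2)^2\le\int\bar E\varphi^2$. The last term of Eq.~(\ref{split})
shows that $\varphi-\chi\to0$ in $L^2$. The compactness just proved applies to
the translates of $\chi$, so a subsequence converges to an orthonormal system.
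By Eqs.~(\ref{linf}) and (\ref{nn}), every linear combination satisfies
$\Lambda\le\liminf W/4\varepsilon^2$. This completes the proof of
Eq.~(\ref{tower}).

Let $u$ be the lowest eigenfunction at $\vf Q=0$, and define
\begin{equation}
\label{PhiPsi}
\Phi(z)=\frac{\lambda_0(z,0)}{z},\qquad
\Psi(z)=\frac{\big(\int\psi_0^2u\big)^2}{\int\psi_0^2\,\int\psi_0^2u^2}.
\end{equation}
The function $\Phi$ is strictly decreasing, since the gradient term enters it
with the factor $1/z$ and $u$ is not constant for $z>0$. By dominated
convergence $\psi/E\to\psi_0$ in $L^2$. Moreover,
$$
\int\psi_0=\frac{\pi^2}4,\qquad\int\psi_0^2=\frac{8\pi}{15}.
$$
Equations (\ref{tower}) and (\ref{fpi}) now give Eq.~(\ref{mainpi}) along
sequences with $m/\varepsilon^2\to z\in(0,\infty)$. The two end points remain.

If $m/\varepsilon^2\to0$, the limiting $u$ is constant and
$f_\pi^2\to N_c/15\pi^2$. From $L\ge m/\psi$ and Fatou's lemma,
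$$
\liminf\frac{m_\pi^2}{4m}\ge\frac{\int\psi_0}{\int\psi_0^2}=\frac{15\pi}{32}.
$$
Equation (\ref{up}) gives the opposite inequality. Indeed, $\psi_c\to\psi_0$
uniformly by Eq.~(\ref{conv}). Integrating $\psi_c\le K\psi_c/2$ over $p>2$
shows also that $\int_{p>2}\psi_c\le\int_{p<2}K{\bf 1}_{p>2}\to0$.

If $m/\varepsilon^2\to\infty$ and $m\to m_*$, take $\varphi=\psi u$ with a
fixed smooth $u$ supported near the origin. The first term of Eq.~(\ref{gs}) is
then $o(m)$. Shrinking the support and using Eq.~(\ref{low}) we get
$m_\pi^2/4m\to1+m_*$. The normalized pion therefore satisfies
$$
\int\varphi^2/\psi\le m_\pi^2/4m=E_{\min}+o(1)\le\int\varphi^2+o(1).
$$
So $\varphi^2$ concentrates at $\vf p=0$, and $f_\pi\to0$ by Eq.~(\ref{fpi}).

Given any sequence $z_i$ converging in $[0,\infty]$, we may choose
$\varepsilon_i\to0$ so fast that $m_i=z_i\varepsilon_i^2\to0$ and the errors in
Eq.~(\ref{mainpi}) tend to zero. This diagonal argument shows that $\Phi$ and
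$\Psi$ are continuous on $[0,\infty]$, with
$$
\Phi(0)=\frac{15\pi}{32},\qquad\Psi(0)=1,\qquad
\Phi(\infty)=1,\qquad\Psi(\infty)=0 .
$$
Every sequence with $\varepsilon\to0$ and $0<m\le1$ has a subsequence of one of
the three types considered. Hence Eq.~(\ref{mainpi}) holds uniformly.

For the parameters of Ref.~\cite{MVZ}, $m=5$ MeV and $\widetilde G=286$ MeV,
the end point $z=\infty$ gives $m_\pi\approx76$ MeV and $f_\pi=0$. The end
point $z=0$ gives $m_\pi\approx93$ MeV and $f_\pi\approx41$ MeV at $N_c=3$. The
value $z=1$ already corresponds to $\ell\approx5$ fm, so the Keldysh values
require a correlation length far above the hadronic scale.

Equation (\ref{lim}) also fixes the dispersion law. At $z=0$, first-order
perturbation theory around constant $u$ gives $4\lambda_0=\frac32Q^2+O(Q^4)$.
The squared velocity of the Goldstone boson is thus $3/2$, whereas the branch
with zero relative momentum in Ref.~\cite{MVZ} gives $1$. A value above $1$ is
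possible because the instantaneous interaction is not Lorentz invariant.

\section{Scalar channel}
At $m=0$ the scalar band is $4(1-p^2)$ for $p<1$ and $4p(p-1)$ for $p>1$. It
touches zero at the edge, so we need the quark mass near $p=1$. Throughout this
section $\varepsilon\to0$ and $m\to0$. We put $c=p/E=(1-\psi^2)^{1/2}$,
$\delta=\varepsilon^{2/3}$ and $m'=m+\varepsilon$.

Consider the Keldysh solution with mass $m'$, and let $D=\psi_K+m'/\psi_K^2$
and $c_K=(1-\psi_K^2)^{1/2}$. Differentiating Eq.~(\ref{kel}) we find
$$
\frac{d\psi_K}{dp}=-\frac{c_K}{D},\qquad
\frac{d^2\psi_K}{dp^2}=-\frac{\psi_K}{D^2}-\frac{c_K^2}{D^3}
+\frac{2m'c_K^2}{(\psi_KD)^3}\le\frac{8}{27m'},
$$
because $\psi_KD\ge3(m'/2)^{2/3}$. The tangential eigenvalues of the Hessian
are negative. Hence $(K-1)\psi_K\le8\varepsilon^2/9m'\le\varepsilon$, that is,
$T(m'+\psi_K)\le m'+\psi_K$. The comparison principle gives
\begin{equation}
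\label{sup}
\psi(p)\le\psi_K(p;m'),\qquad\mbox{and so}\qquad
p-1+\frac p2\,\psi^2\le\frac{m'}{\psi}.
\end{equation}

For a lower bound we test $L\ge0$ on a smooth bump of radius $\delta$ centred
at the distance $p+\delta$ from the origin. By Eq.~(\ref{symb}) the mean value
of $1-K$ is at most $C\varepsilon^2/\delta^2=C\delta$. On the support
$E\le(p+2\delta)/c(p)$. Thus $c(p)\le(p+2\delta)/(1-C\delta)$, which implies
\begin{equation}
\label{sub}
\psi^2\ge1-p^2-C\delta,\qquad E\ge1-C\delta\qquad\mbox{for }p\ge1/2 .
\end{equation}

Suppose first that $m/2\varepsilon\to\alpha<\infty$, and set
$$
p=1+\delta s,\qquad\psi=2\delta^{1/2}y_\varepsilon(s).
$$
The functions $y_\varepsilon$ are non-increasing and, by Eq.~(\ref{sup}),
locally bounded. A subsequence converges pointwise to some $y$. Equations
(\ref{sup}) and (\ref{sub}) give $sy+2y^3\le\alpha+1/2$ and $2y^2\ge-s-C$.
Also $(E-1)/\delta\to s+2y^2$.

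For a radial function $v$, the product $p\,Kv$ is the one-dimensional
convolution of the odd function $p\,v(|p|)$ with the marginal of
$\rho_\varepsilon$. In the variable $s$ this convolution, which we call $K_h$,
has width $h=\varepsilon/\delta=\delta^{1/2}$. Multiply the equation
$(E-1)\psi-m=(K-1)\psi$ by $p\,\zeta(s)/2\varepsilon$, where $\zeta$ is smooth
and of compact support, and integrate over $s$. The right-hand side becomes
$$
\int ds\;p\,y_\varepsilon\,h^{-2}(K_h-1)\zeta ,
$$
and $h^{-2}(K_h-1)\zeta\to\zeta''$ uniformly. By Eq.~(\ref{sup}) and
$p\psi\le\mu$ we have $|p\,y_\varepsilon|\le C(1+|s|)$. The points at a
distance greater than one from the support of $\zeta$ therefore contribute at
most $C\int_{k>1/h}d\vf k\,k^2\rho\to0$. We arrive at the second Painlev\'e
equation
\begin{equation}
\label{p2}
y''=sy+2y^3-\alpha,\qquad y\sim(-s/2)^{1/2}\ \ (s\to-\infty),\qquad
y(+\infty)=0 .
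\end{equation}
It follows that $y$ is smooth and positive and that the convergence is locally
uniform.

There is only one positive non-increasing solution. For two of them the
Wronskian $V=y_1'y_2-y_1y_2'=y_2^2\,(y_1/y_2)'$ obeys
$$
V'=(y_1-y_2)\,[2y_1y_2(y_1+y_2)+\alpha].
$$
Let $y_1>y_2$ at some point. If $V\ge0$ there, $V$ increases strictly to the
right, although it is integrable at $+\infty$. If $V<0$, the ratio $y_1/y_2$
increases to the left, although it tends to $1$. Both cases are impossible, so
the whole sequence converges. At $\alpha=0$ the limit is the Hastings--McLeod
solution \cite{HM}; its analogue for $\alpha\ne0$ is discussed in
Ref.~\cite{CKV}.

With $\chi=c\varphi$ the scalar form is
\begin{equation}
\label{sform}
\frac14W[\varphi]=\langle\chi,(1-K)\chi\rangle+\int U\varphi^2,\qquad
U=E-1+\psi^2 .
\end{equation}
Locally uniformly in $s$ we have $U/\delta\to s+6y^2$, $c\to1$ and $E\to1$.
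Globally $U/\delta\ge|s|/2-C$. This follows from $E\ge p$ for $p\ge1$, from
Eq.~(\ref{sub}) for $1/2\le p\le1$, and from Eq.~(\ref{conv}) for $p\le1/2$.
Define
\begin{equation}
\label{nu}
\nu(\alpha)=\inf{\rm spec}\Big(-\frac{d^2}{ds^2}+s+6y^2(s)\Big).
\end{equation}
This is an eigenvalue, since the potential grows at both ends. It is positive,
because $(-d^2/ds^2+s+2y^2)\,y=\alpha\ge0$ with $y>0$ makes the operator in
parentheses non-negative.

Trial functions for which $p\chi$ is a fixed smooth function of $s$ of compact
support give $\limsup m_\sigma^2/4\delta\le\nu$. The lowest level is then bound
and non-degenerate, and hence radial. The global bound on $U$ confines its
eigenfunction to $s=O(1)$. After the rescaling, the first term of
Eq.~(\ref{sform}) dominates the one-dimensional form $I_h$ of $p\chi$, with
unit weight, on every bounded interval. Equation (\ref{bbm}) gives the opposite
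inequality, and so $m_\sigma^2/4\delta\to\nu(\alpha)$.

Suppose finally that $m/\varepsilon\to\infty$. Using $L\ge m/\psi$ and
$E\ge1-o(1)$ we get
$$
\frac14W=\langle\chi,L\chi\rangle+\int E\psi^2\varphi^2
\ge\int\Big(\frac m\psi-m+E\psi^2\Big)\varphi^2
\ge3\Big(\frac m2\Big)^{2/3}[1-o(1)]\,\|\varphi\|_E^2 .
$$
On the other hand, Eq.~(\ref{sup}) gives $U\le m'/\psi_K+\psi_K^2$. The minimum
of this function is $3(m'/2)^{2/3}$ and is attained at $p=1+o(1)$. Since
$|d\psi_K/dp|\le Cm^{-1/3}$, its relative change is small in a shell of width
$d\ll m^{2/3}$ around the minimum. Choose also $d\gg\varepsilon m^{-1/3}$. For
a radial bump $\chi$ in this shell, the first term of Eq.~(\ref{sform})
contributes $O(\varepsilon^2/d^2)=o(m^{2/3})$. Hence
$$
m_\sigma^2=12\,(m/2)^{2/3}\,[1+o(1)].
$$
The diagonal argument of Section 4 shows that $\nu$ is continuous and that
$\nu(\alpha)\sim3\alpha^{2/3}$ at large $\alpha$. Restoring $\widetilde G$ we
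obtain Eq.~(\ref{mainsig}).

\section{Conclusion}
We have shown that the divergent condensate is compatible with finite meson
observables for every non-negative integrable formfactor. The Keldysh model is
the extreme point of this family, with the lightest pion. Its dispersion
branches are limits of dense bands of levels.

For light quarks the Keldysh limit is singular. The pion depends on
$m\widetilde G\ell^2$ and the scalar meson on $m\ell$. If the chiral limit is
taken first, then
$$
\frac{m_\pi^2}{m}\to\frac{15\pi}{8}\,\widetilde G,\qquad
f_\pi^2\to\frac{N_c\widetilde G^2}{15\pi^2}.
$$
The excited pseudoscalar masses then behave as $\ell^{-1}$, and $m_\sigma$ as
$\ell^{-1/3}$.

It follows that similar quasi-particles do not imply similar mesons. Let
$m\to0$ and compare $\ell=m^{-1/4}$ with $\ell=m^{-2}$, in units
$\widetilde G=1$. The two quark mass functions converge uniformly to the same
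limit. Yet the ratio of the pion masses tends to $(15\pi/32)^{1/2}$, the ratio
of the scalar masses diverges, and $f_\pi$ survives only in the first case.

These results concern the ladder equations with a scalar self-energy. The
vector self-energy, the mixing of channels at $G_V\ne0$ and the $1/N_c$
corrections are not included, and we have not estimated the rate at which the
remainders in Eqs.~(\ref{mainpi}) and (\ref{mainsig}) vanish.

\end{document}
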